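\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[authoryear,round]{natbib}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\Ld}[1]{\lVert #1\rVert_{L^d}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\truth}{\theta^\star}
\newcommand{\mle}{\widehat\theta}
\newcommand{\hu}{\widehat u}
\newcommand{\Aavg}{A_{\mathrm{avg}}}
\newcommand{\Amax}{A_{\max}}

\title{Short proofs of convergence rates and normal approximations\\ for local dependence random graph models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
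Local dependence random graph models divide a network into independent block-based subgraphs, inside which edges may be dependent. For these models, \citet{Stewart2024} bounded the $\ell_2$-error of maximum likelihood estimators and the error of their normal approximation, with growing dimensions and block sizes. We give short proofs of both theorems under the original assumptions. A single inequality for the cumulant generating function of the score controls both the size of the score and the error of linearizing the estimator. No covering argument, root-existence theorem, or coordinatewise remainder estimate is needed. The normal approximation then follows, with smaller bounds, from the Berry--Esseen theorem used in the original proof. We also show how a direct coupling dispenses with that theorem.
\end{abstract}

\section{Introduction}

The local dependence random graph models of \citet{SH2015} accommodate effects such as transitivity, while retaining enough independence for inference from one observed network. \citet{SS2020} proved that maximum likelihood estimators of their within-block parameters are consistent. \citet{Stewart2024} obtained quantitative results for the entire parameter vector. The two main theorems of that work are a bound on the $\ell_2$-error (Theorem 2.1 there) and a bound on the error of the multivariate normal approximation (Theorem 2.5 there).

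We reprove both. In an exponential family, the cumulant generating function $\phi$ of the score is also, up to sign, the non-random part of the log-likelihood ratio. If the statistic of each subgraph ranges over a set of diameter at most $b$, then
\begin{equation}\label{eq:key}
\norm{\nabla\phi(u)-\nabla^2\phi(0)\,u}\;\le\; b\,\phi(u)\qquad\text{for all } u.
\end{equation}
This inequality takes a few lines to prove, and is known from the analysis of stochastic gradient descent for logistic regression \citep{Bach2014}. Used at deterministic points, it bounds the score. Used at the estimator, it bounds the linearization error. The contributions of this note are:
\begin{enumerate}
\item Proving the $\ell_2$-error bound from \eqref{eq:key}, concavity, and Markov's inequality;
\item Reducing the remainder analysis of the normal approximation to one line, which also improves the bounds; and
\item Showing that no Berry--Esseen theorem is needed when the perturbation in the normal approximation may involve independent noise.
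\end{enumerate}

\subsection{Local dependence random graph models}

Let $X$ be a simple undirected random graph on $N\ge3$ nodes, which are partitioned into known nonempty blocks $\mathcal A_1,\dots,\mathcal A_K$ ($K\ge2$). Write $\Aavg=N/K$ and $\Amax=\max_k|\mathcal A_k|$. For $k\le l$, the subgraph $X_{k,l}$ collects the edge variables with one endpoint in $\mathcal A_k$ and the other in $\mathcal A_l$. Under $\Pp_\theta$, where $\theta=(\theta_W,\theta_B)\in\R^p\times\R^q$, these subgraphs are independent and
\[
\Pp_\theta(X_{k,l}=x)\;\propto\;
\begin{cases}
h_{k,k}(x)\,\exp\ip{\theta_W}{s_{k,k}(x)} & \text{if } k=l,\\
h_{k,l}(x)\,\exp\ip{\theta_B}{s_{k,l}(x)} & \text{if } k<l,
\end{cases}
\]
for given reference functions $h_{k,l}\ge0$ and sufficient statistics $s_{k,l}$. The Fisher information $I(\theta)$ is block diagonal, with blocks $I_W(\theta_W)$ and $I_B(\theta_B)$. The symbols $\Pp$ and $\E$ refer to the data-generating parameter $\truth$, and $\norm{\cdot}$ is the Euclidean norm.

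\section{Theoretical guarantees}

Section \ref{sec:prelim} sets up a notation common to the within-block and between-block parameters. Sections \ref{sec:rates} and \ref{sec:normal} state the two theorems and compare our arguments with earlier ones. The proofs are in the supplement that follows the references.

\subsection{Preliminaries for exponential families}\label{sec:prelim}

The likelihood factors into a within-block half and a between-block half, which are independent and have no parameters in common. We treat one half at a time and drop the subscript $W$ or $B$ when doing so. A half consists of $n$ independent statistics $s_1,\dots,s_n\in\R^d$, each taking finitely many values, where
\begin{equation}\label{eq:halves}
d=p,\quad n=K=\frac{N}{\Aavg}
\qquad\text{or}\qquad
d=q,\quad n=\binom K2\ge\frac{N^2}{4\Aavg^2}.
\end{equation}
Define the score and its cumulant generating function by
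\[
G=\sum_{i=1}^n(s_i-\E s_i),\qquad \phi(u)=\log\E\, e^{\ip uG}.
\]
The log-likelihood ratio of $\truth+u$ against $\truth$ is then
\begin{equation}\label{eq:lr}
\ell(u)=\ip uG-\phi(u).
\end{equation}
The function $\phi$ is smooth, convex and nonnegative, with $\phi(0)=0$ and $\nabla\phi(0)=0$. Its Hessian at $u$ is the Fisher information of the half at $\truth+u$. We write $H=\nabla^2\phi(0)=\operatorname{Cov}G$.

\subsection{Convergence rates of maximum likelihood estimators}\label{sec:rates}

We consider a sequence of models indexed by $N$, under the four assumptions of \citet{Stewart2024}. Constants never depend on $N$, $p$, or $q$.

\begin{assumption}\label{a1}
For some constants $C_W,C_B>0$, all $x$ satisfy $\norm{s_{k,k}(x)}_\infty\le C_W\binom{|\mathcal A_k|}{2}$ for every $k$, and $\norm{s_{k,l}(x)}_\infty\le C_B|\mathcal A_k||\mathcal A_l|$ for every $k<l$.
\end{assumption}

\begin{assumption}\label{a2}
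For some constant $\epsilon>0$,
\[
\lambda_W:=\inf_{\norm{\theta-\truth}<\epsilon}\frac{\lambda_{\min}(I_W(\theta_W))}{K}>0,
\qquad
\lambda_B:=\inf_{\norm{\theta-\truth}<\epsilon}\frac{\lambda_{\min}(I_B(\theta_B))}{\binom K2}>0.
\]
\end{assumption}

In each half, let $\lambda^\star$ and $\Lambda$ be the smallest and largest eigenvalues of $H/n$, so that $\lambda\le\lambda^\star\le\Lambda$.

\begin{assumption}\label{a3}
As $N\to\infty$,
\[
r_W:=\sqrt{\Aavg}\,\frac{\sqrt{\Lambda_W}}{\lambda_W}\sqrt{\frac pN}\to0,
\qquad
r_B:=\Aavg\,\frac{\sqrt{\Lambda_B}}{\lambda_B}\sqrt{\frac q{N^2}}\to0.
\]
\end{assumption}

\begin{assumption}\label{a4}
$\displaystyle \Amax^4\le\min\Bigl\{\frac{N\Lambda_W}{\Aavg\,p^2},\;\frac{N^2\Lambda_B}{4\Aavg^2\,q^2}\Bigr\}$.
\end{assumption}

\begin{remark}[Discussion of the assumptions]\label{rem:assumptions}
Put $c=2\max\{1,C_W,C_B\}$ and $b=c\Amax^2\sqrt d$. By \eqref{eq:halves}, the four assumptions have the following respective consequences in either half:
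\begin{enumerate}
\item[(i)] the range of each $s_i$ has Euclidean diameter at most $b$;
\item[(ii)] $\nabla^2\phi(u)\succeq n\lambda\,\mathrm{Id}$ whenever $\norm u<\epsilon$;
\item[(iii)] $\sqrt{dn\Lambda}/(n\lambda)\le2r\to0$;
\item[(iv)] $b\sqrt d\le c\sqrt{n\Lambda}$.
\end{enumerate}
Minimality of the exponential family follows from (ii), so we do not assume it separately.
\end{remark}

\begin{theorem}[{\citealp[Theorem 2.1]{Stewart2024}}]\label{thm:rate}
Let Assumptions \ref{a1}--\ref{a4} hold, and let $p,q\ge\log N$. There are constants $C$ and $N_0$ such that, for $N\ge N_0$, the following event has probability at least $1-N^{-2}$: the likelihood has a unique maximizer $\mle=(\mle_W,\mle_B)$, and
\[
\norm{\mle_W-\truth_W}\le C\,r_W,\qquad \norm{\mle_B-\truth_B}\le C\,r_B.
\]
\end{theorem}

The original proof locates the estimator with an existence theorem for roots of vector fields. It bounds the score by combining a net of the unit ball with Bernstein's inequality, and then solves for the constants in the tail bound. We locate the estimator by concavity, which is classical \citep[e.g.,][]{HP1993}. We bound the score by averaging its moment generating function over a ball. This is a form of the method of mixtures; see \citet{CSMG2023} for its use in exponential families.

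We know of no other proof of this theorem or the next. \citet{FRX2025} study the same models, but their results concern pseudolikelihood estimators. The closest general theories are those of \citet{Portnoy1988}, \citet{OB2021}, and \citet{Spokoiny2024}. The last of these also starts from the decomposition \eqref{eq:lr}, and takes a deviation bound for the score and a local smoothness condition as separate inputs. Here \eqref{eq:key} serves both purposes.

\subsection{Convergence rates of the multivariate normal approximation}\label{sec:normal}

We set $\mle_W$ or $\mle_B$ to zero when the corresponding maximizer does not exist, and write $\Phi_m$ for the standard normal distribution on $\R^m$. The rates obtained by \citet{Stewart2024} are
\begin{align*}
\gamma_N&=(p+q)^{1/4}\Amax^7\left[\sqrt{\frac{p^3}{(\lambda_W^\star)^3N}}+\sqrt{\frac{q^3}{(\lambda_B^\star)^3N^2}}\;\right],\\
\delta_N&=\Amax^6\sqrt{\Aavg\frac{\Lambda_W^2}{\lambda_W^5}\frac{p^5}{N}+\Aavg^2\frac{\Lambda_B^2}{\lambda_B^5}\frac{q^5}{N^2}}.
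\end{align*}
In each half we also define $\eta=\Amax^2\sqrt{d^3/(n\lambda^\star)}$.

\begin{theorem}\label{thm:normal}
Under the assumptions of Theorem \ref{thm:rate}, there are constants $C$ and $N_0$ and a random vector $\Delta\in\R^{p+q}$ such that, for $N\ge N_0$ and all measurable convex $\mathcal C\subset\R^{p+q}$,
\begin{gather}
\bigl|\Pp\bigl(I(\truth)^{1/2}(\mle-\truth)+\Delta\in\mathcal C\bigr)-\Phi_{p+q}(\mathcal C)\bigr|\le C\gamma_N,\label{eq:BE}\\
\Pp(\norm\Delta\le C\delta_N)\ge1-N^{-2}.\label{eq:Delta}
\end{gather}
Moreover, $\Delta$ can be chosen to have either one of the following properties.
\begin{enumerate}
\item[(a)] It is a function of $X$, and $\gamma_N$ and $\delta_N$ can be replaced, respectively, by
\[
p^{1/4}\eta_W+q^{1/4}\eta_B
\qquad\text{and}\qquad
\frac{\Lambda_W}{\lambda_W}\,\eta_W+\frac{\Lambda_B}{\lambda_B}\,\eta_B.
\]
\item[(b)] It is a function of $X$ and an independent normal vector, and the left side of \eqref{eq:BE} is zero.
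\end{enumerate}
\end{theorem}

Statements \eqref{eq:BE} and \eqref{eq:Delta} are Theorem 2.5 of \citet{Stewart2024}, and either choice alone proves them. The original proof bounds a Taylor remainder one coordinate at a time, through five auxiliary lemmas, and applies the Berry--Esseen theorem of \citet{Raic2019} to the score. We replace those lemmas by a second use of \eqref{eq:key}.

Choice (a) keeps the appeal to Rai\v c's theorem and gives the shortest proof. If the block sizes are bounded and the $\lambda$'s and $\Lambda$'s stay between positive constants, both of its bounds vanish when $p=o(N^{2/7})$ and $q=o(N^{4/7})$. The original bounds require $p=o(N^{1/5})$ and $q=o(N^{2/5})$. A remainder of order $\sqrt{d^3/n}$ is in line with general finite-sample theory \citep{Spokoiny2024}. The factors $p^{1/4}$ and $q^{1/4}$ would be removed by the recent preprint of \citet{Ling2026}, which we do not use.

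Choice (b) gives a proof whose only cited result is Hoeffding's lemma. It transports the score to a normal vector along the Ornstein--Uhlenbeck interpolation, following \citet{OV2000} and \citet{LNP2015}. The velocity is bounded by adding terms with conditional mean zero, an idea of \citet{Bonis2020}. Sharper couplings of this kind, based on exchangeable pairs and Hermite expansions, are given by \citet{FK2023} and \citet{FSWW2026}. For our purpose a second-order Taylor bound suffices.

\section{Conclusions}

For local dependence random graph models, the rate of convergence and the linearization of maximum likelihood estimators both follow from \eqref{eq:key}. The graph enters only through the independence of its block-based subgraphs and the four properties in Remark \ref{rem:assumptions}. We have not revisited the complementary results of \citet{Stewart2024} on minimax risk and on estimating the Fisher information. As in that work, the blocks are taken to be known.

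\newpage
\appendix
\begin{center}\Large\bf Supplement: proofs\end{center}

\noindent Below, $C$ denotes a constant that depends only on $c$ and may change from line to line. The labels (i)--(iv) refer to Remark \ref{rem:assumptions}. For a random vector $V\in\R^d$ we write $\Ld V=(\E\norm V^d)^{1/d}$, so the order of the moment equals the dimension. Since $d\ge\log N$, Markov's inequality gives
\begin{equation}\label{eq:markov}
\Pp\bigl(\norm V>e^3\Ld V\bigr)\le e^{-3d}\le N^{-3}.
\end{equation}

\section{Proof of Theorem \ref{thm:rate}}

Fix one half of the model.

\paragraph{Bounding the score.}
Convexity of $\phi$ and inequality \eqref{eq:key}, proved in Lemma \ref{lem:key} below, give
\[
\phi(u)\le\ip u{\nabla\phi(u)}\le n\Lambda\norm u^2+b\norm u\,\phi(u).
\]
Let $\rho=(2c)^{-1}\sqrt{d/(n\Lambda)}$. By (iv), $b\rho\le1/2$, and therefore $\phi(u)\le2n\Lambda\rho^2\le d$ for $\norm u\le\rho$. By Lemma \ref{lem:ball} and \eqref{eq:markov}, with probability at least $1-N^{-3}$,
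\begin{equation}\label{eq:score}
\norm G\le 9e^3d/\rho= 18e^3c\,\sqrt{dn\Lambda}.
\end{equation}

\paragraph{Locating the estimator.}
Assume \eqref{eq:score}. By (iii), $\norm G/(n\lambda)\le Cr<\epsilon/4$ once $N\ge N_0$. By \eqref{eq:lr} and (ii),
\[
\ell(u)\le\norm u\Bigl(\norm G-\frac{n\lambda}{2}\norm u\Bigr)\qquad\text{for }\norm u<\epsilon.
\]
Thus $\ell<0=\ell(0)$ on the sphere $\norm u=\epsilon/2$, so $\ell$ has a local maximizer $\hu$ inside that sphere. Since $\ell$ is concave, and strictly concave near $\hu$, this is its unique global maximizer: $\hu=\mle-\truth$. As $\ell(\hu)\ge0$, the last display yields
\begin{equation}\label{eq:error}
\norm{\hu}\le\frac{2\norm G}{n\lambda}\le Cr.
\end{equation}
This holds in both halves with probability at least $1-2N^{-3}\ge1-N^{-2}$. \qed

\subsection{Auxiliary results for Theorem \ref{thm:rate}}

\begin{lemma}\label{lem:key}
Under \textup{(i)}, $\norm{\nabla\phi(u)-Hu}\le b\,\phi(u)$ for all $u\in\R^d$.
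\end{lemma}

\begin{proof}
The functions $f(t)=\phi(tu)$ and $g(t)=\nabla\phi(tu)-tHu$ vanish at $t=0$, together with their first derivatives. Let $\E_t$ denote expectation under $\truth+tu$, and put $\xi_i=s_i-\E_ts_i$, so that $\norm{\xi_i}\le b$. By independence, $\phi$ is a sum of $n$ cumulant generating functions. Their second and third derivatives at $tu$ are the second and third central moments under $\E_t$. Hence
\[
f''(t)=\sum_i\E_t\ip u{\xi_i}^2,\qquad g''(t)=\sum_i\E_t\bigl[\ip u{\xi_i}^2\,\xi_i\bigr].
\]
So $\norm{g''}\le bf''$, and integrating twice gives $\norm{g(1)}\le bf(1)$.
\end{proof}

\begin{lemma}\label{lem:ball}
Let $V\in\R^d$ be a random vector and $\rho>0$. If $\E\,e^{\ip uV}\le e^d$ for all $\norm u\le\rho$, then $\Ld V\le9d/\rho$.
\end{lemma}

\begin{proof}
The ball $\{\norm u\le\rho\}$ contains the ball of radius $\rho/3$ centered at $2\rho V/(3\norm V)$ (at the origin if $V=0$). On the smaller ball, $\ip uV\ge\rho\norm V/3$. Averaging the hypothesis over the larger ball therefore gives $3^{-d}\,\E\,e^{\rho\norm V/3}\le e^d$. Since $x^d\le(d/e)^de^x$ for $x\ge0$, it follows that $\E(\rho\norm V/3)^d\le(3d)^d$.
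\end{proof}

\section{Proof of Theorem \ref{thm:normal}}

In each half, define
\[
T=H^{1/2}(\mle-\truth),\qquad Y_i=H^{-1/2}(s_i-\E s_i),\qquad S=\sum_iY_i=H^{-1/2}G,\qquad a=\frac{b}{\sqrt{n\lambda^\star}}.
\]
The standardized estimator in \eqref{eq:BE} is $(T_W,T_B)$. We have $\norm{Y_i}\le a$ and $\operatorname{Cov}S=\mathrm{Id}$, so $d=\sum_i\E\norm{Y_i}^2\le na^2$. Put $\beta=na^3=c^3\Amax^6\sqrt{d^3/(n(\lambda^\star)^3)}$. Substituting \eqref{eq:halves}, and using $1\le\Aavg\le\Amax$ and $\lambda\le\lambda^\star$, we get
\begin{equation}\label{eq:compare}
c\eta=ad\le\beta,\qquad d^{1/4}\beta\le2c^3\gamma_N,\qquad d\beta\,\Lambda/\lambda\le2c^3\delta_N.
\end{equation}

\paragraph{Linearizing the estimator.}
Let $N\ge N_0$. On the event \eqref{eq:score}, we have $\nabla\phi(\hu)=G$, and $\phi(\hu)\le\ip{\hu}G$ because $\ell(\hu)\ge0$. Lemma \ref{lem:key} and \eqref{eq:error} then give
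\begin{equation}\label{eq:linear}
\norm{S-T}=\norm{H^{-1/2}(\nabla\phi(\hu)-H\hu)}\le a\,\phi(\hu)\le\frac{2a\norm G^2}{n\lambda}\le C\,ad\,\frac\Lambda\lambda.
\end{equation}
By \eqref{eq:compare}, the right side is at most $C\eta\Lambda/\lambda$ and at most $C\delta_N$.

\paragraph{Choice (a).}
Take $\Delta=(S_W-T_W,\,S_B-T_B)$. Both claimed bounds on $\norm\Delta$ follow from \eqref{eq:linear}, and the vector in \eqref{eq:BE} equals $(S_W,S_B)$. Theorem 1.1 of \citet{Raic2019} states that a sum $S$ of independent centered vectors $Y_i\in\R^d$ with $\operatorname{Cov}S=\mathrm{Id}$ satisfies
\[
|\Pp(S\in\mathcal C)-\Phi_d(\mathcal C)|\le(42\,d^{1/4}+16)\sum_i\E\norm{Y_i}^3
\]
for all measurable convex $\mathcal C\subset\R^d$. Here $\sum_i\E\norm{Y_i}^3\le ad=c\eta$. The vectors $S_W$ and $S_B$ are independent, and sections of convex sets are convex. We can therefore replace them by independent normal vectors one at a time, conditioning on the other. The total error is at most $58c\,(p^{1/4}\eta_W+q^{1/4}\eta_B)$, which is at most $C\gamma_N$ by \eqref{eq:compare}. This proves \eqref{eq:BE}, \eqref{eq:Delta}, and (a).

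\paragraph{Choice (b).}
Apply Lemma \ref{lem:coupling} below in each half, with independent auxiliary vectors, and take $\Delta=(Z^*_W-T_W,\,Z^*_B-T_B)$. The vector in \eqref{eq:BE} is now exactly standard normal. We have $a\sqrt n\le na^2$ and $\log(1+n)\le2\log N\le2d\le2na^2$, so the lemma gives
\[
\Ld{Z^*-S}\le Cd\beta\le C\delta_N.
\]
By \eqref{eq:markov} and \eqref{eq:linear}, $\norm\Delta\le C\delta_N$ with probability at least $1-4N^{-3}$. This is at least $1-N^{-2}$ for $N\ge4$. \qed

\subsection{Auxiliary result for Theorem \ref{thm:normal}}

The next lemma is needed only for choice (b), where it takes the place of Rai\v c's theorem.

\begin{lemma}\label{lem:coupling}
Let $Y_1,\dots,Y_n\in\R^d$ be independent centered vectors, each taking finitely many values, with $\norm{Y_i}\le a$. Suppose $S=\sum_iY_i$ has covariance $\mathrm{Id}$, and let $Z\sim\Phi_d$ be independent of $(Y_1,\dots,Y_n)$. Then some function $Z^*$ of $(S,Z)$ has law $\Phi_d$ and satisfies, with an absolute constant $C$,
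\[
\Ld{Z^*-S}\le C\,ad\,\bigl(a\sqrt n+\log(1+n)\bigr).
\]
\end{lemma}

\begin{proof}
We use two moment bounds. First, Hoeffding's lemma \citep{Hoeffding1963} says that $\E e^{\xi-\E\xi}\le e^{x^2/2}$ when $|\xi|\le x$. Together with Lemma \ref{lem:ball} for $\rho=\sqrt{d/n}/m$, it shows that independent vectors $V_1,\dots,V_n$ with $\norm{V_i}\le m$ satisfy
\begin{equation}\label{eq:hoeffding}
\Bigl\lVert\sum_i(V_i-\E V_i)\Bigr\rVert_{L^d}\le9m\sqrt{nd}.
\end{equation}
Second, let $U=\exp(\norm Z/\sqrt d)\ge1$. Then $\norm Z\le\sqrt d\,U$, and $\Ld{U^3}\le C$ because $\E U^{3d}\le\E\, e^{9d+\norm Z^2/4}=(\sqrt2\,e^9)^d$.

\medskip\noindent\emph{The coupling.}
Let $\tau=\arctan(a\sqrt d)$. For $\tau\le t\le\pi/2$, put $S_t=S\cos t+Z\sin t$ and
\[
v_t(w)=\E[\dot S_t\mid S_t=w]=\frac{w\cos t-\E[S\mid S_t=w]}{\sin t}.
\]
By Bayes' formula, $\E[S\mid S_t=w]$ is smooth in $(t,w)$. Its $w$-derivative is $\operatorname{Cov}(S\mid S_t=w)\cos t/\sin^2t$, which is bounded. So the equation $\dot w_t=v_t(w_t)$ defines diffeomorphisms $F_t:w_t\mapsto w_{\pi/2}$, with $DF_t$ uniformly bounded and $\partial_tF_t=-(DF_t)v_t$. For smooth compactly supported $f$,
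\[
\frac{\mathrm d}{\mathrm dt}\,\E f(F_t(S_t))=\E\ip{\nabla(f\circ F_t)(S_t)}{\dot S_t-v_t(S_t)}=0.
\]
Hence every $F_t(S_t)$ has the law of $S_{\pi/2}=Z$. Let $w_t$ be the solution with $w_\tau=S_\tau$, and set $Z^*=F_\tau(S_\tau)$. Then $Z^*\sim\Phi_d$, and $w_t=F_t^{-1}(Z^*)$ has the law of $S_t$. By Minkowski's inequality,
\begin{equation}\label{eq:path}
\Ld{Z^*-S}\le\Ld{S_\tau-S}+\int_\tau^{\pi/2}\Ld{v_t(S_t)}\,\mathrm dt.
\end{equation}

\medskip\noindent\emph{The velocity.}
Fix $t\in[\tau,\pi/2)$, and put $\kappa=\cot t\le1/(a\sqrt d)$ and $\zeta_i=-\kappa\ip{Y_i}Z-\kappa^2\norm{Y_i}^2/2$. Given $Y_1,\dots,Y_n$, weighting by $e^{\zeta_i}$ shifts $Z$ by $-\kappa Y_i$, which removes $Y_i$ from $S_t$. Thus, for bounded measurable $f$,
\[
\E[Y_ie^{\zeta_i}f(S_t)]=\E[Y_i\,f(S_t-Y_i\cos t)]=0.
\]
That is, $\E[Y_ie^{\zeta_i}\mid S_t]=0$. Since $\dot S_t=(\kappa Z-S)\sin t$, we obtain
\[
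v_t(S_t)=\E[R\mid S_t]\,\sin t,\qquad\text{where } R=\kappa Z+\sum_iY_i(e^{\zeta_i}-1).
\]
As $\max\{1,e^{\zeta_i}\}\le U$ and $\kappa\norm{Y_i}\le1$, Taylor's theorem gives
\begin{align*}
|e^{\zeta_i}-1|&\le U|\zeta_i|\le2\kappa a\sqrt d\,U^2,\\
|e^{\zeta_i}-1+\kappa\ip{Y_i}Z|&\le\tfrac12U\zeta_i^2+\tfrac12\kappa^2\norm{Y_i}^2\le\kappa^2U\bigl(\ip{Y_i}Z^2+\norm{Y_i}^2\bigr).
\end{align*}
The first line and \eqref{eq:hoeffding}, applied conditionally on $Z$, give $\Ld{R-\E[R\mid Z]}\le C\kappa a^2d\sqrt n$. The second line and $\sum_i\E Y_iY_i^\top=\mathrm{Id}$ give
\[
\norm{\E[R\mid Z]}=\Bigl\lVert\sum_i\E\bigl[Y_i\bigl(e^{\zeta_i}-1+\kappa\ip{Y_i}Z\bigr)\bigm|Z\bigr]\Bigr\rVert
\le a\kappa^2U(\norm Z^2+d)\le2\kappa^2ad\,U^3.
\]
Conditional expectation contracts $L^d$, and $\kappa\sin t\le1$. Therefore
\[
\Ld{v_t(S_t)}\le C\,ad\,(a\sqrt n+\cot t).
\]
Finally, $na^2\ge d\ge1$. This and \eqref{eq:hoeffding} yield
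\begin{gather*}
\int_\tau^{\pi/2}\cot t\,\mathrm dt=\tfrac12\log\Bigl(1+\frac1{a^2d}\Bigr)\le\log(1+n),\\
\Ld{S_\tau-S}\le(\Ld S+\Ld Z)\tan\tau\le Ca^2d\sqrt n.
\end{gather*}
Inserting these three bounds in \eqref{eq:path} completes the proof.
\end{proof}

\end{document}
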